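\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Perm}{\mathsf{P}}
\newcommand{\Lat}{\mathsf{L}}
\newcommand{\In}{\operatorname{In}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Tor}{\mathcal{T}}
\newcommand{\up}[1]{\lceil #1\rceil}
\newcommand{\dn}[1]{\lfloor #1\rfloor}

\begin{document}

\title{Identities of the weak order on finite Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The weak order makes every finite Coxeter group into a lattice. For the symmetric groups these lattices are the permutohedra, whose equational theory was shown by Santocanale and Wehrung to be nontrivial and decidable. These authors asked whether every finite Coxeter lattice embeds into a permutohedron, or at least lies in the variety that the permutohedra generate.

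We answer both questions in the negative. We give an identity in seven variables that holds in all permutohedra and fails in types $D_4$, $F_4$ and $H_4$. Leaving aside $H_3$, an irreducible finite Coxeter lattice is therefore in that variety exactly when it has type $A$, $B$ or $I_2(m)$. The proof treats permutations as clopen tuples, and compares the subdivisions computing a closure with those computing an interior.

We then study the larger variety generated by all finite Coxeter lattices. We prove that it still satisfies a nontrivial identity and that its equational theory is decidable.
\end{abstract}

\maketitle

\section{Introduction}

The weak order is a lattice structure carried by every finite Coxeter group $W$ \cite{Bjo}. We denote it by $\Lat(W)$ and call it a \emph{finite Coxeter lattice}. For the symmetric group on $n$ letters it is the \emph{permutohedron} $\Perm(n)$. The quotients of these lattices have been studied in all types \cite{CLM,Rea04,Rea19}, and recent work gives new descriptions of their joins \cite{BP,GPX}.

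Less is known about their sublattices and identities. Santocanale and Wehrung found finite bounded lattices that embed into no permutohedron \cite{SW13}. They later proved that the equational theory of the permutohedra is decidable, and that it contains an identity failing in a lattice with $3338$ elements \cite{SW18}. These results also cover type $B$, which embeds into type $A$. At the end of \cite{SW18} they asked whether every finite Coxeter lattice embeds into a permutohedron and, failing that, whether it belongs to the variety generated by the permutohedra. To our knowledge both questions have remained open, and no nontrivial identity was known to hold throughout type $D$. Our main result is the following.

\begin{theorem*}
Let $W$ be a finite Coxeter group with no irreducible factor of type $H_3$. The following are equivalent:
\begin{enumerate}
\item $\Lat(W)$ embeds into a permutohedron;
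\item $\Lat(W)$ belongs to the variety generated by the permutohedra;
\item every irreducible factor of $W$ has type $A$, $B$ or $I_2(m)$.
\end{enumerate}
\end{theorem*}

In particular, the $192$-element lattice of type $D_4$ is a counterexample to both questions. We do not decide the case of $H_3$.

The method has a parallel in the work of Gouveia and Santocanale on the continuous weak order \cite{GS}. They describe the weak order and its generalizations by clopen tuples. The closure of a tuple is a join indexed by the subdivisions of an interval, and its interior is a meet indexed by subdivisions. Their lattice theorem is proved by laying a subdivision of one kind against a subdivision of the other. They also show that a monotone path in a cube amounts to a compatible family of planar paths.

Here we lay several subdivisions against each other at once. Their interleaving is a monotone path in a cube. A failure of our identity would restrict the planar projections of this path, and we show that no finite path satisfies all the restrictions. We only need tuples with two truth values, for which the formulas for closure and interior are classical.

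Since the finite Coxeter lattices generate a strictly larger variety than the permutohedra, the theorems of \cite{SW18} do not apply to them. We prove that both nevertheless extend.

\begin{theorem*}
There is a lattice identity that holds in every finite Coxeter lattice and fails in some finite lattice.
\end{theorem*}

\begin{theorem*}
It is decidable whether a lattice identity holds in every finite Coxeter lattice.
\end{theorem*}

Several of our tools are borrowed. Section~\ref{sec:signed} restates, with proofs, the decomposition of permutohedra into Cambrian lattices \cite{Rea06,SW13}. Recording the failure of an identity by a system of signed subdivisions is the idea behind the \emph{scores} of \cite{SW18}, and the use of B\"uchi's theorem also comes from there. Section~\ref{sec:typeD} uses a device familiar from products of lattice varieties \cite{GK}, together with Huhn's weak distributive laws \cite{Huhn}. What is new is the obstruction of Section~\ref{sec:config}, its realization in rank four, and the treatment of type $D$.

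\medskip

The text is arranged as follows. Section~\ref{sec:facts} collects the known facts that we use. Section~\ref{sec:signed} introduces signed intervals, and Section~\ref{sec:config} proves the combinatorial obstruction. In Section~\ref{sec:identity} we turn this obstruction into an identity. In Section~\ref{sec:failure} we refute the identity in rank four and deduce the main result. The two remaining theorems are proved in Sections~\ref{sec:typeD} and~\ref{sec:decid}.

\section{Elementary facts on the weak order}
\label{sec:facts}

An inequality between lattice terms is regarded as an identity. We identify $w\in W$ with its inversion set $\{\alpha\in\Phi^+\mid w^{-1}\alpha\notin\Phi^+\}$, so that $\Lat(W)$ is ordered by inclusion. The complement $x\mapsto x^c$ in $\Phi^+$ is an anti-automorphism of $\Lat(W)$. The lower covers of an element correspond to its right descents, so their number is at most the rank of $W$. The lattice of a standard parabolic subgroup is a lower interval of $\Lat(W)$, and $\Lat(W\times W')=\Lat(W)\times\Lat(W')$.

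Suppose that $W$ is simply laced. A set $x\subseteq\Phi^+$ is \emph{closed} if it contains every root that is a sum of two of its members. It is \emph{open} if $x^c$ is closed. The inversion sets are exactly the clopen sets, and $x\vee y$ is the closure of $x\cup y$; see \cite{Dyer}.

In type $A$ we write positive roots as \emph{intervals} $[a,b]$ with $1\le a<b\le n$. A \emph{subdivision} of $[a,b]$ is a sequence $a=k_0<\dots<k_r=b$, with $r\geq1$. Its \emph{pieces} are the intervals $[k_{i-1},k_i]$, and its \emph{breakpoints} are $k_1,\dots,k_{r-1}$. For $x,y\in\Perm(n)$, the formula for the closure \cite[\S5]{GS} reads
\begin{equation}\label{eq:join}
I\in x\vee y\iff I\text{ has a subdivision with all pieces in }x\cup y .
\end{equation}

We also use the preprojective algebra $\Pi$, over $\mathbb C$, of a simply laced finite $W$. Modules are finite dimensional, and dimension vectors are viewed in the root lattice. A \emph{torsion class} is a class of modules closed under quotients and extensions. The join of two torsion classes consists of the modules having a filtration whose factors lie in one or the other. A \emph{brick} is a nonzero module whose nonzero endomorphisms are invertible.

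Call a linear form $\theta$ \emph{generic} if it vanishes on no root, and write $\theta(N)$ for $\theta(\dim N)$. For such a form, let $w_\theta=\{\alpha\in\Phi^+\mid\theta(\alpha)>0\}$. Let $\Tor_\theta$ be the class of modules all of whose nonzero quotients $N$ satisfy $\theta(N)>0$.

\begin{theorem}\label{thm:tors}
Let $W$ be finite and simply laced.
\begin{enumerate}
\item The rule $w_\theta\mapsto\Tor_\theta$ is an isomorphism from $\Lat(W)$ onto the lattice of torsion classes of $\Pi$ \cite{Miz,BKT,Tho}.
\item The join-irreducible torsion classes are exactly those generated by a brick \cite{DIRRT}.
\item The dimension vector of a brick is a positive root \cite{CB,Tho}.
\end{enumerate}
\end{theorem}

Types $F_4$ and $H_4$ are reached by folding. In the following table, the diagram of $\widetilde W$ is the displayed path together with one further vertex $m_1$ joined to $t$. Every vertex $v$ has a \emph{colour} among $\eta,\tau,\mu_1,\mu_2$ and a \emph{weight} $c_v$. The vertex $m_1$ has colour $\mu_1$ and weight $1$, and $\varphi=(1+\sqrt5)/2$.
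\[
\begin{array}{c|c|l|l|l}
W&\widetilde W&\text{path}&\text{colours}&\text{weights}\\\hline
D_4&D_4&h_1,t,m_2&\eta,\tau,\mu_2&1,1,1\\
F_4&E_6&h_1,h_2,t,m_2,f&\eta,\mu_2,\tau,\mu_2,\eta&1,1,1,1,1\\
H_4&E_8&h_1,h_2,h_3,h_4,t,m_2,f&\eta,\mu_2,\tau,\mu_1,\tau,\mu_2,\eta&1,1,1,\varphi,\varphi,\varphi,\varphi
\end{array}
\]
A linear form is \emph{admissible} if there are reals $\theta_\eta,\theta_\tau,\theta_{\mu_1},\theta_{\mu_2}$ such that $\theta(\alpha_v)=c_v\theta_\gamma$ for every vertex $v$ of colour $\gamma$.

\begin{theorem}[\cite{Lus,Muh,Cri}]\label{thm:fold}
In each row of the table, the generic forms are dense among the admissible ones. The elements $w_\theta$, for $\theta$ generic and admissible, form a sublattice of $\Lat(\widetilde W)$ which contains the two bounds and is isomorphic to $\Lat(W)$.
\end{theorem}

This is the standard embedding which sends a generator of $W$ to the product of the generators of the corresponding colour.

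\section{Signed intervals}
\label{sec:signed}

Suppose that each of the points $1,\dots,n$ has been declared positive or negative.

\begin{definition}
Let $[c,d]\subseteq[a,b]$ be intervals. We say that $[c,d]$ is
\begin{itemize}
\item a \emph{top} of $[a,b]$ if ($c=a$ or $c$ is negative) and ($d=b$ or $d$ is positive);
\item a \emph{bottom} of $[a,b]$ if ($c=a$ or $c$ is positive) and ($d=b$ or $d$ is negative).
\end{itemize}
An interval $I$ \emph{hits} an interval $J$ if $I\cap J$ is an interval which is both a top of $I$ and a bottom of $J$. For $x\in\Perm(n)$ we put
\begin{align*}
\In(x)&=\{I\mid\text{every top of $I$ belongs to }x\},\\
\Out(x)&=\{I\mid\text{no bottom of $I$ belongs to }x\}.
\end{align*}
\end{definition}

Reversing the order of the points and changing all signs preserves tops and bottoms. We call this the \emph{mirror symmetry}.

\begin{lemma}\label{lem:basic}
The following statements hold.
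\begin{enumerate}
\item $\In(x)$ is closed under taking tops, and $\Out(x)$ under taking bottoms.
\item If $x\le y$, then $\In(x)\subseteq\In(y)$ and $\Out(y)\subseteq\Out(x)$. Moreover no member of $\In(x)$ hits a member of $\Out(y)$, so these two sets are disjoint.
\item Every subdivision of $I$ has a piece that is a top of $I$, and a piece that is a bottom of $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
A top of a top is a top, and likewise for bottoms. This gives (1), and (2) is immediate from the definitions. For (3), the piece ending at the first positive breakpoint is a top. If there is no positive breakpoint, the last piece is a top. Bottoms are obtained by exchanging the signs.
\end{proof}

\begin{lemma}\label{lem:witness}
If $x\not\le y$ in $\Perm(n)$, then the signs can be chosen so that $\In(x)\cap\Out(y)$ is nonempty.
\end{lemma}

\begin{proof}
Take $[a,b]\in x\setminus y$ of least length, and let $a<k<b$. As $x$ is open, one of $[a,k]$ and $[k,b]$ belongs to $x$, and hence to $y$ by minimality. As $y$ is closed, the other is not in $y$, and hence not in $x$. Declare $k$ positive if $[a,k]\in x$, and negative otherwise. The remaining signs are arbitrary.

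If $[c,d]$ is a top of $[a,b]$, then those of $[a,c]$ and $[d,b]$ that are intervals lie outside $x$. Thus $[c,d]\in x$, since $x$ is open. If $[c,d]$ is a bottom, then they lie in $y$. Thus $[c,d]\notin y$, since $y$ is closed.
\end{proof}

\begin{lemma}\label{lem:cover}
Every member of $\In(x\vee y)$ has a subdivision with all pieces in $\In(x)\cup\In(y)$. Every member of $\Out(x\wedge y)$ has a subdivision with all pieces in $\Out(x)\cup\Out(y)$.
\end{lemma}

\begin{proof}
Changing all signs turns $\Out(x)$ into $\In(x^c)$, so it suffices to prove the first statement. Let $z=x\vee y$ and $[a,b]\in\In(z)$. We use induction on $b-a$.

Suppose that $[k,b]\in z$ for some positive $k$ with $a<k<b$, and take the largest such $k$. Then $[a,k]$ is a top of $[a,b]$, so it lies in $\In(z)$. A top of $[k,b]$ is either a top of $[a,b]$, or $[k,b]$ itself, or of the form $[k,d]$ with $d<b$ positive. In the last case $[d,b]\notin z$ by the choice of $k$, so $[k,d]\in z$ by openness. Hence $[k,b]\in\In(z)$, and the induction hypothesis applies to both parts. The case where $[a,k]\in z$ for some negative $k$ with $a<k<b$ is symmetric.

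Suppose that neither case occurs. By \eqref{eq:join}, $[a,b]$ has a subdivision with pieces in $x\cup y$. A breakpoint $k$ would give $[a,k],[k,b]\in z$, which has been excluded. So $[a,b]$ belongs to $x$, say. If $[c,d]$ is a top of $[a,b]$, then neither $[a,c]$ nor $[d,b]$ is an interval belonging to $z$. Therefore $[c,d]\in x$ by openness, and $[a,b]\in\In(x)$.
\end{proof}

\section{Configurations of subdivisions}
\label{sec:config}

In this section $u_i,m_i,\bar u_i,\bar m_i,\bar t$ are merely labels. For $i\in\{1,2\}$ we write $i'=3-i$.

\begin{definition}\label{def:config}
A \emph{configuration} on a signed interval $K$ consists of subdivisions $A_i,B_i,C_i$ of $K$, for $i=1,2$, with labelled pieces, such that:
\begin{enumerate}
\item each piece of $A_i$ is labelled $u_i$ or $m_i$;
\item each piece of $B_i$ is labelled $\bar u_i$ or $\bar m_i$;
\item $C_i$ is obtained from $B_i$ by subdividing every piece labelled $\bar u_i$ into pieces labelled $\bar t$ or $\bar m_{i'}$;
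\item whenever a piece of $A_i$ hits a piece of $B_1$, $B_2$, $C_1$ or $C_2$, the pair of their labels is one of
\begin{equation}\label{eq:pairs}
(u_i,\bar u_i),\qquad(u_i,\bar t),\qquad(m_i,\bar m_i),\qquad(m_i,\bar u_{i'}).
\end{equation}
\end{enumerate}
\end{definition}

\begin{example}
Let $K=[1,4]$, with $2$ negative and $3$ positive. Cut $A_1$ and $B_1$ at $2$, with labels $m_1,u_1$ and $\bar m_1,\bar u_1$. Cut $A_2$ and $B_2$ at $3$, with labels $u_2,m_2$ and $\bar u_2,\bar m_2$. Cut $C_1$ and $C_2$ at both points, with labels $\bar m_1,\bar t,\bar m_2$. This is a configuration. The next proposition shows that the presence of both signs cannot be avoided.
\end{example}

\begin{proposition}\label{prop:config}
In every configuration, the breakpoints of $C_1$ and $C_2$ include a negative point and a positive point.
\end{proposition}

\begin{proof}
By the mirror symmetry it suffices to find a negative breakpoint. Let $K=[a,b]$, and suppose that all breakpoints of $C_1$ and $C_2$, and hence of $B_1$ and $B_2$, are positive.

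An \emph{entry} of $A_i$ is either the point $a$ or a positive breakpoint of $A_i$. For an entry $k$, let $A_i(k)$ be the piece of $A_i$ starting at $k$. Say that a point $k$ \emph{lies in} a piece $[c,d]$ if $c\le k<d$. We first observe:

\smallskip
$(*)$ \emph{If $J$ is a piece of $B_j$ or $C_j$, and $k$ is the last entry of $A_i$ lying in $J$, then $A_i(k)$ hits $J$.}
\smallskip

Indeed, let $J=[c,d]$ and $A_i(k)=[k,l]$. Either $k=c$ or $k$ is positive. If $l\ge d$, then $[k,d]$ is a bottom of $J$. It is also a top of $[k,l]$, because either $d=l$ or $d$ is a breakpoint, hence positive. If $l<d$, then $l$ is a breakpoint of $A_i$ that is not an entry. So $l$ is negative and $[k,l]$ is a bottom of $J$. This proves $(*)$.

Call a point $k$ \emph{$i$-critical} if it is an entry of $A_i$ and some entry $k'\geq k$ of $A_{i'}$ lies in the same piece of $B_i$ as $k$. The point $a$ is $1$-critical. We show that every $i$-critical point is followed by a strictly larger $i'$-critical point, which is absurd since $K$ is finite. The definitions are symmetric in the indices, so we may take $i=1$.

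Let $k$ be $1$-critical, lying in the piece $J$ of $B_1$. Let $l\ge k$ be the last entry of $A_2$ lying in $J$. By $(*)$ and \eqref{eq:pairs}, $J$ is labelled $\bar u_1$ and $A_2(l)$ is labelled $m_2$. So the pieces of $C_1$ inside $J$ are labelled $\bar t$ or $\bar m_2$. Let $J'$ be the one in which $l$ lies. By $(*)$, the piece $A_2(l)$ hits $J'$, so $J'$ is labelled $\bar m_2$. No piece of $A_1$ can hit a piece with this label. By $(*)$ again, no entry of $A_1$ lies in $J'$.

Let $h$ be the last entry of $A_1$ with $h\le l$. Then $k\le h<l$, and $h$ lies in a piece $J''\subseteq J$ of $C_1$ to the left of $J'$. It is the last entry of $A_1$ lying in $J''$, so $A_1(h)$ hits $J''$. As $J''$ is labelled $\bar t$ or $\bar m_2$, the list \eqref{eq:pairs} shows that $A_1(h)$ is labelled $u_1$.

Finally, let $J_2$ be the piece of $B_2$ in which $h$ lies. A piece labelled $u_1$ cannot hit $J_2$. By $(*)$, some entry $h'>h$ of $A_1$ therefore lies in $J_2$, and $h'>l$ by the choice of $h$. Thus $l$ lies in $J_2$ as well. Hence $l$ is $2$-critical, and $l>k$.
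\end{proof}

\section{An identity of the permutohedra}
\label{sec:identity}

Let $p,s,u,u_1,u_2,m_1,m_2$ be variables. For $i=1,2$ define the terms
\begin{align*}
\hat u&=u\wedge(u_1\vee m_1)\wedge(u_2\vee m_2),&
\bar t&=p\vee m_1\vee m_2,\\
\bar m_i&=u_1\vee u_2\vee m_{i'},&
\bar u_i&=u_{i'}\vee m_i\vee(\bar t\wedge\bar m_{i'}),\\
\bar u&=(\bar u_1\wedge\bar m_1)\vee(\bar u_2\wedge\bar m_2),
\end{align*}
and put
\[
\lambda=p\wedge(s\vee\hat u),\qquad
\rho=m_1\vee\bigl(p\wedge(s\vee(u\wedge\bar u))\bigr).
\]
In every lattice we have
\begin{equation}\label{eq:ineq}
u_i\le\bar u_{i'}\wedge\bar m_1\wedge\bar m_2,\qquad
m_i\le\bar u_i\wedge\bar m_{i'}\wedge\bar t,\qquad
u_1\le\bar u,\qquad
\hat u\le\bar m_1\wedge\bar m_2 .
\end{equation}
The first two inequalities cover exactly the pairs of labels missing from \eqref{eq:pairs}.

\begin{theorem}\label{thm:identity}
The identity $\lambda\le\rho$ holds in every permutohedron.
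\end{theorem}

\begin{proof}
Suppose that it fails for some values of the variables in $\Perm(n)$. By Lemma~\ref{lem:witness} we can choose the signs and an interval $E\in\In(\lambda)\cap\Out(\rho)$. We use Lemmas~\ref{lem:basic} and~\ref{lem:cover} throughout. Put $q=s\vee(u\wedge\bar u)$.

\emph{We first find a subinterval $K$ of $E$ in $\In(\hat u)\cap\Out(\bar u)$.} Since $E\in\Out(p\wedge q)$, we can subdivide $E$ into members of $\Out(p)$ and $\Out(q)$. Let $E'$ be a piece that is a top of $E$. It lies in $\In(\lambda)\subseteq\In(p)$, so it lies in $\Out(q)$. Next subdivide $E'$ into members of $\In(s)$ and $\In(\hat u)$, and let $E''$ be a piece that is a bottom of $E'$. It lies in $\Out(q)$ and $s\le q$, so it lies in $\In(\hat u)$. Finally subdivide $E''$ into members of $\Out(u)$ and $\Out(\bar u)$, and let $K$ be a piece that is a top of $E''$. It lies in $\In(\hat u)\subseteq\In(u)$, so it lies in $\Out(\bar u)$.

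\emph{The interval $K$ carries a configuration.} We have $K\in\In(u_i\vee m_i)$, $K\in\Out(\bar u_i\wedge\bar m_i)$, and $\Out(\bar u_i)\subseteq\Out(\bar t\wedge\bar m_{i'})$. This gives labelled subdivisions $A_i,B_i,C_i$ as in Definition~\ref{def:config}(1)--(3). A piece of $A_i$ labelled $x$ lies in $\In(x)$, and a piece of $B_i$ or $C_i$ labelled $y$ lies in $\Out(y)$. Condition (4) follows from \eqref{eq:ineq}.

\emph{The breakpoints of $C_1$ and $C_2$ all have the same sign.} Write $K=[a,b]$, and let $I$ be a piece of $A_1$ that is a bottom of $K$. Then $I\in\Out(\bar u)$. Since $u_1\le\bar u$, the label of $I$ is $m_1$. Since $m_1\le\rho$ and $E\in\Out(\rho)$, the interval $I$ is not a bottom of $E$. It must therefore contain $a$ or $b$. By the mirror symmetry we may assume that it contains $b$.

Suppose that some $C_i$ has a negative breakpoint. Let $c$ be the last one, and let $J$ be the piece of $C_i$ starting at $c$. Then $J$ is a top of $K$, so $J\in\In(\hat u)$. Since $\hat u\le\bar m_1\wedge\bar m_2$, the label of $J$ is $\bar t$. Since $p\le\bar t$ and $E\in\In(p)$, the interval $J$ is not a top of $E$. Hence $J=[c,b]$.

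Now $I$ and $J$ have the same right endpoint. If $J\subseteq I$, then $J$ is a top of $I$, because $c$ is negative. If $I\subsetneq J$, then the left endpoint of $I$ differs from $a$ and so is positive; thus $I$ is a bottom of $J$. In both cases $I$ hits $J$, although $(m_1,\bar t)$ is not in the list \eqref{eq:pairs}. So $C_1$ and $C_2$ have no negative breakpoint. This contradicts Proposition~\ref{prop:config}.
\end{proof}

\section{Failure of the identity in rank four}
\label{sec:failure}

Let $W$ have type $D_4$, $F_4$ or $H_4$, and let $\Pi$ be the preprojective algebra of $\widetilde W$. By Theorems~\ref{thm:tors} and~\ref{thm:fold}, we may identify $\Lat(W)$ with the lattice of torsion classes $\Tor_\theta$, for $\theta$ generic and admissible.

For a module $M$, let $\up M$ be the least member of $\Lat(W)$ containing $M$. Let $\dn M$ be the greatest member of $\Lat(W)$ whose modules have no nonzero map to $M$. Both exist, because $\Lat(W)$ is a finite sublattice containing the bounds. If $M\ne0$, then $\up M\not\le\dn M$. An exact sequence $0\to M'\to M\to M''\to0$ gives
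\begin{equation}\label{eq:ses}
\up{M''}\le\up M\le\up{M'}\vee\up{M''},\qquad\dn{M'}\wedge\dn{M''}\le\dn M .
\end{equation}
We write $M\perp N$ for $\up M\le\dn N$.

\begin{lemma}\label{lem:perp}
Each of the following conditions implies $M\perp N$.
\begin{enumerate}
\item Some admissible form is positive on all nonzero quotients of $M$ and negative on all nonzero submodules of $N$.
\item $M$ has a simple top whose colour does not occur in $N$.
\item $N$ has a simple socle whose colour does not occur in $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) only finitely many dimension vectors are involved, so the form $\theta$ may be taken generic. Then $M\in\Tor_\theta$. No module in $\Tor_\theta$ has a nonzero map to $N$, since $\theta$ would be both positive and negative on the image. Thus $\up M\le\Tor_\theta\le\dn N$.

For (2), apply (1) with a large positive value on the colour in question and $-1$ on the other colours. For (3), use a large negative value on that colour and $1$ on the others.
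\end{proof}

Let $k\in\{1,2,4\}$ be the number of vertices $h_j$ in the table. Define a module $P$ with basis $h_1,\dots,h_k,t,m_1,m_2,t'$. Each vector sits at the vertex of the same name, and $t'$ sits at the vertex $t$. The arrows act by
\[
h_1\mapsto\dots\mapsto h_k\mapsto t,\qquad t\mapsto m_i,\qquad m_i\mapsto\pm t'\quad(i=1,2),
\]
and by zero otherwise. The only closed paths of length two that act nontrivially are the two taking $t$ to $\pm t'$. We choose the signs so that they cancel in the preprojective relation, and then $P$ is a $\Pi$-module. It has simple top $h_1$ and simple socle $t'$.

Let $P'=P/\mathbb Ct'$. Consider the subquotients of $P'$ with the following bases:
\[
S:\ h_1,\dots,h_k;\qquad U:\ t,m_1,m_2;\qquad U_i:\ t,m_{i'};\qquad M_i:\ m_i;\qquad T:\ t .
\]
They fit into exact sequences
\begin{equation}\label{eq:four}
\begin{aligned}
&0\to T\to P\to P'\to0,&\qquad&0\to U\to P'\to S\to0,\\
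&0\to M_i\to U\to U_i\to0,&&0\to M_{i'}\to U_i\to T\to0 .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:list}
For $i,j\in\{1,2\}$ we have
\begin{gather*}
U_j\perp M_i,\qquad M_{i'}\perp M_i,\qquad M_i\perp T,\qquad P\perp T,\qquad M_i\perp U_i,\\
U_{i'}\perp U_i,\qquad M_1\perp P,\qquad U\perp S,\qquad S\perp P'.
\end{gather*}
\end{lemma}

\begin{proof}
The first line follows from Lemma~\ref{lem:perp}(2). The relations $U_{i'}\perp U_i$ and $M_1\perp P$ follow from Lemma~\ref{lem:perp}(3).

For $U\perp S$, take $(\theta_\eta,\theta_\tau,\theta_{\mu_1},\theta_{\mu_2})=(-1,6,-4,-1)$. The nonzero quotients of $U$ are $T,U_1,U_2,U$. The values of $\theta$ on them, and on the nonzero submodules of $S$, are
\[
\begin{array}{c|l|l}
W&T,\ U_1,\ U_2,\ U&\text{submodules of }S\\\hline
D_4&6,\ 5,\ 2,\ 1&-1\\
F_4&6,\ 5,\ 2,\ 1&-1,\ -2\\
H_4&6\varphi,\ 5\varphi,\ 6\varphi-4,\ 5\varphi-4&-4\varphi,\ 6-4\varphi,\ 5-4\varphi,\ 4-4\varphi
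\end{array}
\]
Since $4\varphi>6$, Lemma~\ref{lem:perp}(1) applies.

For $S\perp P'$, take $\theta_\eta=1+c_{h_2}+\dots+c_{h_k}$ and the value $-1$ on the other colours. In $P'$ the colour $\eta$ occurs only at $h_1$. So $\theta\ge1$ on the nonzero quotients of $S$. A nonzero proper submodule of $P'$ does not contain $h_1$, so $\theta$ is negative on it. Finally $\theta(P')=1+\theta(U)\le-2$.
\end{proof}

\begin{proposition}\label{prop:fail}
The identity $\lambda\le\rho$ fails in $\Lat(D_4)$, $\Lat(F_4)$ and $\Lat(H_4)$.
\end{proposition}

\begin{proof}
Put $p=\up P$, $s=\up S$, $u=\up U$, $u_i=\up{U_i}$ and $m_i=\up{M_i}$. We apply \eqref{eq:ses} to the sequences \eqref{eq:four}. First, $u\le u_i\vee m_i$, so $\hat u=u$. Also $p\le\up T\vee u\vee s$, and $\up T\le u$ since $T$ is a quotient of $U$. Hence $\lambda=\up P$.

On the other side, Lemma~\ref{lem:list} yields in turn
\begin{align*}
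\bar m_i&\le\dn{M_i},\qquad \bar t\le\dn T,\\
\bar u_i&\le\dn{U_i}\vee(\dn T\wedge\dn{M_{i'}})=\dn{U_i},\\
\bar u&\le(\dn{U_1}\wedge\dn{M_1})\vee(\dn{U_2}\wedge\dn{M_2})\le\dn U,\\
s\vee(u\wedge\bar u)&\le\dn{P'}\vee(\dn S\wedge\dn U)=\dn{P'},\\
\rho&\le\dn P\vee(\dn T\wedge\dn{P'})=\dn P .
\end{align*}
Since $\up P\not\le\dn P$, we conclude that $\lambda\not\le\rho$.
\end{proof}

\begin{lemma}\label{lem:embed}
If every irreducible factor of $W$ has type $A$, $B$ or $I_2(m)$, then $\Lat(W)$ embeds into a permutohedron.
\end{lemma}

\begin{proof}
A finite product of permutohedra is an interval of a permutohedron, so we may assume that $W$ is irreducible. The lattice $\Lat(B_n)$ is the sublattice of $\Perm(2n)$ fixed by the diagram automorphism.

For $m\ge3$, the lattice $\Lat(I_2(m))$ consists of the two bounds and two incomparable chains, each with $m-1$ elements. Collapse one chain to a point, and cut the other into two nonempty intervals, each collapsed to a point. This defines a homomorphism onto the pentagon. These homomorphisms separate the elements, and the pentagon embeds into $\Perm(3)$.
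\end{proof}

\begin{theorem}\label{thm:main}
Let $W$ be a finite Coxeter group with no irreducible factor of type $H_3$. The following are equivalent:
\begin{enumerate}
\item $\Lat(W)$ embeds into a permutohedron;
\item $\Lat(W)$ belongs to the variety generated by the permutohedra;
\item $\Lat(W)$ satisfies $\lambda\le\rho$;
\item every irreducible factor of $W$ has type $A$, $B$ or $I_2(m)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by Theorem~\ref{thm:identity}. If (4) fails, then $W$ has a standard parabolic subgroup of type $D_4$, $F_4$ or $H_4$, so (3) fails by Proposition~\ref{prop:fail}. Lemma~\ref{lem:embed} shows that (4) implies (1).
\end{proof}

\begin{remark}
Multinomial lattices are intervals of permutohedra. Hence $\Lat(D_4)$, $\Lat(F_4)$ and $\Lat(H_4)$ embed into none of them.
\end{remark}

\section{Type $D$ and paths in dimension 2}
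\label{sec:typeD}

The positive roots of $D_n$ are the vectors $e_j-e_i$ and $e_j+e_i$ with $1\le i<j\le n$. Those of the first kind form the positive system of type $A_{n-1}$. For $x\in\Lat(D_n)$, let $\pi(x)\in\Perm(n)$ be the set of roots of the first kind belonging to $x$.

\begin{lemma}\label{lem:fibre}
The map $\pi$ is a lattice homomorphism, and its fibres are distributive.
\end{lemma}

\begin{proof}
If a root of the first kind is a sum of two positive roots, then both are of the first kind. So $\pi$ commutes with closure and preserves joins. It commutes with complements, so it also preserves meets.

The other ways of writing a positive root as a sum of two are
\[
(e_j-e_i)+(e_i+e_k)=e_j+e_k,\qquad i<j,\quad k\notin\{i,j\}.
\]
Fix $y\in\Perm(n)$, and let $X$ be a set of roots of the second kind. Then $y\cup X$ is clopen if and only if, for all such $i,j,k$,
\begin{align*}
e_i+e_k\in X&\implies e_j+e_k\in X&&\text{when }e_j-e_i\in y,\\
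e_j+e_k\in X&\implies e_i+e_k\in X&&\text{when }e_j-e_i\notin y .
\end{align*}
These conditions are preserved by unions and intersections. Hence the fibre over $y$ is distributive.
\end{proof}

\begin{remark}
When the indices are listed in the order given by the permutation $y$, the sets $X$ above become staircase regions. An element of $\Lat(D_n)$ is thus a permutation together with a monotone path in the plane. Lemma~\ref{lem:fibre} is the counterpart of the distributivity of the lattice of planar paths in \cite{GS}.
\end{remark}

We shall use Huhn's identity
\begin{equation}\label{eq:huhn}
x\wedge\bigvee_{i=0}^8y_i\ \le\ \bigvee_{j=0}^8\Bigl(x\wedge\bigvee_{i\ne j}y_i\Bigr).
\end{equation}

\begin{lemma}\label{lem:huhn}
The identity \eqref{eq:huhn} holds in distributive lattices, and in $\Lat(W)$ whenever $W$ has rank at most $8$. It fails in the lattice of subspaces of $\mathbb F_2^{\,9}$.
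\end{lemma}

\begin{proof}
The distributive case is clear. In $\Lat(W)$, put $z=\bigvee_iy_i$ and $z_j=\bigvee_{i\ne j}y_i$. Any two of the $z_j$ have join $z$. If all of them were strictly below $z$, then $z$ would have nine distinct lower covers. So $z_j=z$ for some $j$, and \eqref{eq:huhn} follows.

For the last statement, let the $y_i$ be the coordinate axes and let $x$ be the line spanned by $(1,\dots,1)$.
\end{proof}

Let $(\dagger)$ be the identity obtained from \eqref{eq:huhn} by replacing each of its ten variables $v$ with $(v\vee(\lambda\wedge\rho))\wedge\lambda$. It says that the interval $[\lambda\wedge\rho,\lambda]$ always satisfies \eqref{eq:huhn}.

\begin{theorem}\label{thm:proper}
The identity $(\dagger)$ holds in every finite Coxeter lattice and fails in a finite lattice.
\end{theorem}

\begin{proof}
Identities are preserved by products, so let $W$ be irreducible. If its rank is at most $8$, we apply Lemma~\ref{lem:huhn}. In types $A$ and $B$, the interval $[\lambda\wedge\rho,\lambda]$ is a point, by Theorem~\ref{thm:main}. In type $D$, Theorem~\ref{thm:identity} gives $\pi(\lambda\wedge\rho)=\pi(\lambda)$. The interval then lies in a fibre of $\pi$, and is distributive by Lemma~\ref{lem:fibre}.

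For the second assertion, choose values in $\Lat(D_4)$ with $\lambda\wedge\rho<\lambda$, and a covering pair $c\prec c'$ in this interval. Insert between $c$ and $c'$ a copy $N$ of the subspace lattice of $\mathbb F_2^{\,9}$, with bounds $c$ and $c'$. A new element is above an old element $x$ when $x\le c$, and below it when $c'\le x$. The result is a finite lattice having both $\Lat(D_4)$ and $N$ as sublattices. In it, the interval $[\lambda\wedge\rho,\lambda]$ contains $N$, so $(\dagger)$ fails.
\end{proof}

\section{Decidability of the equational theory}
\label{sec:decid}

We now express the failure of an identity in $\Lat(D_n)$ in the monadic second-order logic of the chain $\{1,\dots,n\}$. Let $n\ge2$ and $N=\{-n,\dots,-1,1,\dots,n\}$, and put $e_{-a}=-e_a$. A \emph{segment} is an interval $[a,b]$ of $N$ with $a<b$ and $a\ne-b$. Its \emph{root} is $e_b-e_a$. Every positive root is the root of exactly two segments, of the form $[a,b]$ and $[-b,-a]$.

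\begin{lemma}\label{lem:sum}
Suppose that the root $\beta$ of a segment $[a,b]$ is a sum of positive roots $\gamma_1,\dots,\gamma_r$. Then $[a,b]$ has a subdivision into $r$ segments whose roots are the $\gamma_i$, in some order.
\end{lemma}

\begin{proof}
Let $r>1$. Since $(\beta,\beta)=2$, some $\gamma_i$ satisfies $(\beta,\gamma_i)>0$. As $\gamma_i\ne\beta$, this product equals $1$. Hence $\{\gamma_i,\beta-\gamma_i\}=\{e_k-e_a,\,e_b-e_k\}$ for some $k$ with $|k|\ne|a|,|b|$. Both roots are positive, so $a<k<b$. We conclude by induction on $r$.
\end{proof}

\begin{definition}
A \emph{tile} is a segment $[a,b]$ together with a function $v\colon[a,b]\to\{-1,0,1\}$ such that $v(-k)=-v(k)$ whenever both sides are defined. Its \emph{hull} $H$ is $[a,b]$ if $a$ and $b$ have the same sign, and $[a,b]\cup[-b,-a]$ otherwise. In the second case we extend $v$ to $H$ by $v(-k)=-v(k)$. The \emph{value} of the tile is
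\[
\{e_d-e_c\mid[c,d]\subseteq H\text{ is a segment and }v(c)<v(d)\}.
\]
\end{definition}

The roots of the segments in $H$ form the positive system of a standard parabolic subgroup $W_H$. The value of a tile is cut out of this system by a linear form, so it is an element of $\Lat(D_n)$. When comparing tiles with elements of the lattice, we identify a tile with its value. We also identify $\Lat(D_n)$ with the lattice of torsion classes, by Theorem~\ref{thm:tors}.

\begin{lemma}\label{lem:tile}
Let $B$ be a brick whose dimension vector is the root of the segment $[a,b]$.
\begin{enumerate}
\item The torsion class generated by $B$ is the value of a tile on $[a,b]$.
\item If $B\in x\vee y$, then $B$ has a filtration by bricks, each in $x$ or in $y$. Their dimension vectors are, in some order, the roots of the pieces of a subdivision of $[a,b]$ into segments.
\end{enumerate}
\end{lemma}

\begin{proof}
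(1) The module $B$ is supported on the vertices of $W_H$. So it belongs to $\Tor_\theta$ for any generic $\theta$ that is positive on the simple roots of $W_H$ and sufficiently negative on the others. The torsion class $w$ generated by $B$ therefore lies in $W_H$. It is join-irreducible, so it has a single right descent. Its inversion set thus consists of the positive roots of $W_H$ that are negative on $w\omega$, for some fundamental weight $\omega$ of $W_H$. The fundamental weights of types $A$ and $D$ can be normalized to have coordinates in $\{-1,0,1\}$. Take $v$ to be given by the coordinates of $-w\omega$.

(2) Every module $M$ in a torsion class is filtered by bricks in that class. Indeed, if $M\neq0$ is not a brick, then it has a nonzero endomorphism that is not invertible. The image and the cokernel are both proper quotients of $M$, and induction applies. This yields the filtration of $B$. The last assertion follows from Theorem~\ref{thm:tors}(3) and Lemma~\ref{lem:sum}.
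\end{proof}

A minimal element having a given root as an inversion is join-irreducible. By Theorem~\ref{thm:tors} and Lemma~\ref{lem:tile}(1), it follows that
\begin{equation}\label{eq:union}
\text{every $x\in\Lat(D_n)$ is the union of the tiles below it.}
\end{equation}

\begin{definition}
A \emph{tiling} is a set of tiles whose segments pairwise share at most one point. A \emph{certificate} for a lattice term assigns a tiling to each node of its syntax tree, subject to two rules:
\begin{enumerate}
\item at a meet, both children receive the tiling of the parent;
\item at a join, every tile of the parent is below the join of all the tiles of the two children.
\end{enumerate}
\end{definition}

For a term $g$, let $g^\delta$ be the dual term, obtained by exchanging $\vee$ and $\wedge$.

\begin{proposition}\label{prop:cert}
An identity $f\le g$ fails in $\Lat(D_n)$ if and only if there are certificates for $f$ and $g^\delta$ such that:
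\begin{enumerate}
\item some tile at the top node of $f$ has a root in common with some tile at the top node of $g^\delta$;
\item for each variable, no tile at an occurrence of it in $f$ has a root in common with a tile at an occurrence of it in $g^\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
The complement of the value of $g$ is the value of $g^\delta$ at the complements of the variables. We always evaluate $g^\delta$ in this way.

Suppose that such certificates exist. Give to each variable $x$ the join of the tiles at its occurrences in $f$. If $j$ is a tile at an occurrence of $x$ in $g^\delta$, then (2) gives $x\le j^c$, that is, $j\le x^c$. By induction from the leaves, every tile of either certificate is below the value of its node. By (1), the value of $f$ meets the complement of the value of $g$. So the identity fails.

Conversely, suppose that a root $\alpha$ belongs to the values of both $f$ and $g^\delta$. Below the value of $f$, choose a join-irreducible element containing $\alpha$. It is generated by a brick, and we place the corresponding tile at the top node of $f$. We then proceed downwards. At each stage, every tile comes from a brick that lies in the value of the node and whose dimension vector is the root of its segment. At a meet we copy the tiling. At a join we apply Lemma~\ref{lem:tile}(2) to each brick, and pass each factor, as a tile on its piece, to a child whose value contains it. This produces a certificate for $f$. Do the same for $g^\delta$.

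Condition (1) holds by construction. Condition (2) holds because the tiles concerned lie below $x$ and $x^c$, respectively.
\end{proof}

\begin{theorem}\label{thm:decid}
The equational theory of the lattices $\Lat(D_n)$ is decidable, and so is that of the class of all finite Coxeter lattices.
\end{theorem}

\begin{proof}
A subset of $N$ is a pair of subsets of the chain $\{1,\dots,n\}$. The order and the negation of $N$ are definable from the order of this chain.

A tiling is coded by a number of subsets of $N$ that does not depend on $n$. We record the left endpoints, the right endpoints, the values of the functions $v$ on the half-open segments $[a,b)$, and their values at the right endpoints. Given this code, it is first-order definable whether $e_d-e_c$ belongs to the tile with left endpoint $a$. So conditions (1) and (2) of Proposition~\ref{prop:cert} are expressible, and so is the rule for meets.

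For the rule at a join, let $G$ be a set of tiles. A tile $j'$ is disjoint from all members of $G$ exactly when $j'\le(\bigvee G)^c$. By \eqref{eq:union}, a tile $j$ is therefore below $\bigvee G$ if and only if every tile disjoint from all members of $G$ is disjoint from $j$. This is a monadic second-order condition.

From $f$ and $g$ we can thus compute a monadic second-order sentence that holds in $\{1,\dots,n\}$ exactly when $n\geq2$ and $f\le g$ fails in $\Lat(D_n)$. By B\"uchi's theorem \cite{Bu}, it is decidable whether such a sentence holds in some finite chain. This proves the first assertion.

The permutohedron $\Perm(n)$ is an interval of $\Lat(D_n)$, and types $B$ and $I_2(m)$ embed into permutohedra by Lemma~\ref{lem:embed}. So an identity holds in all finite Coxeter lattices if and only if it holds in every $\Lat(D_n)$ and in the six finite lattices of types $E_6$, $E_7$, $E_8$, $F_4$, $H_3$ and $H_4$.
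\end{proof}

\begin{thebibliography}{99}

\bibitem{BKT} P. Baumann, J. Kamnitzer, and P. Tingley. Affine Mirkovi\'c--Vilonen polytopes. \emph{Publ. Math. IH\'ES}, 120:113--205, 2014.

\bibitem{BP} R. Biagioli and L. Perrone. Computing joins in the weak order of type $B$ Coxeter groups: an algorithmic approach. arXiv:2606.13154, 2026.

\bibitem{Bjo} A. Bj\"orner. Orderings of Coxeter groups. In \emph{Combinatorics and Algebra}, Contemp. Math. 34, pages 175--195. AMS, 1984.

\bibitem{Bu} J. R. B\"uchi. Weak second-order arithmetic and finite automata. \emph{Z. Math. Logik Grundlagen Math.}, 6:66--92, 1960.

\bibitem{CLM} N. Caspard, C. Le Conte de Poly-Barbut, and M. Morvan. Cayley lattices of finite Coxeter groups are bounded. \emph{Adv. in Appl. Math.}, 33:71--94, 2004.

\bibitem{CB} W. Crawley-Boevey. On the exceptional fibres of Kleinian singularities. \emph{Amer. J. Math.}, 122:1027--1037, 2000.

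\bibitem{Cri} J. Crisp. Injective maps between Artin groups. In \emph{Geometric Group Theory Down Under}, pages 119--137. De Gruyter, 1999.

\bibitem{DIRRT} L. Demonet, O. Iyama, N. Reading, I. Reiten, and H. Thomas. Lattice theory of torsion classes: beyond $\tau$-tilting theory. \emph{Trans. Amer. Math. Soc. Ser. B}, 10:542--612, 2023.

\bibitem{Dyer} M. Dyer. On the weak order of Coxeter groups. \emph{Canad. J. Math.}, 71:299--336, 2019.

\bibitem{GPX} Y. Gao, Y. Peng, and H. Xu. Bounded joins of biclosed sets. arXiv:2609.27253, 2026.

\bibitem{GS} M. J. Gouveia and L. Santocanale. The continuous weak order. arXiv:1812.02329, 2018.

\bibitem{GK} G. Gr\"atzer and D. Kelly. Products of lattice varieties. \emph{Algebra Universalis}, 21:33--45, 1985.

\bibitem{Huhn} A. P. Huhn. Schwach distributive Verb\"ande I. \emph{Acta Sci. Math. (Szeged)}, 33:297--305, 1972.

\bibitem{Lus} G. Lusztig. Some examples of square integrable representations of semisimple $p$-adic groups. \emph{Trans. Amer. Math. Soc.}, 277:623--653, 1983.

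\bibitem{Miz} Y. Mizuno. Classifying $\tau$-tilting modules over preprojective algebras of Dynkin type. \emph{Math. Z.}, 277:665--690, 2014.

\bibitem{Muh} B. M\"uhlherr. Coxeter groups in Coxeter groups. In \emph{Finite Geometry and Combinatorics}, LMS Lecture Note Ser. 191, pages 277--287. Cambridge Univ. Press, 1993.

\bibitem{Rea04} N. Reading. Lattice congruences of the weak order. \emph{Order}, 21:315--344, 2004.

\bibitem{Rea06} N. Reading. Cambrian lattices. \emph{Adv. Math.}, 205:313--353, 2006.

\bibitem{Rea19} N. Reading. Lattice homomorphisms between weak orders. arXiv:1712.01723, 2017.

\bibitem{SW13} L. Santocanale and F. Wehrung. Sublattices of associahedra and permutohedra. \emph{Adv. in Appl. Math.}, 51:419--445, 2013.

\bibitem{SW18} L. Santocanale and F. Wehrung. The equational theory of the weak Bruhat order on finite symmetric groups. \emph{J. Eur. Math. Soc.}, 20:1959--2003, 2018.

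\bibitem{Tho} H. Thomas. Stability, shards, and preprojective algebras. In \emph{Representations of Algebras}, Contemp. Math. 705, pages 251--262. AMS, 2018.

\end{thebibliography}

\end{document}
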